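\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cl}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Observation}
\newtheorem{fact}[theo]{Fact}

\begin{document}
\title{Hyperedge Estimation using Random Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof that polylogarithmically many subset queries suffice to estimate the number of hyperedges in a $d$-uniform hypergraph on $n$ vertices. A query to the {\bf generalized $d$-partite independent set oracle (GPIS)} names $d$ disjoint vertex sets and learns whether some hyperedge meets all of them. Bhattacharya, Bishnu, Ghosh and Mishra showed that $\Oh_d(\eps^{-4}\log^{5d+5}n)$ queries give a $(1\pm\eps)$-approximation with high probability. We obtain their theorem by averaging a single unbiased estimator. The estimator explores the prefix tree of the hyperedges with branching probabilities that telescope, so it reaches every hyperedge with the same known probability. Its analysis uses only first and second moments. The algorithm makes $\Oh_d(\eps^{-2}\log^{2d+1}n)$ queries, which also improves on $\Oh_d(\eps^{-2}\log^{3d+5}n)$, the best earlier bound we know of.
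\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent Let $\cH$ be a $d$-uniform hypergraph, that is, a family of $d$-element subsets, called hyperedges, of a set $U$ of $n$ vertices. We want to estimate the number $m(\cH)$ of hyperedges when $U$ is known and the hyperedges are hidden behind an oracle.

A \emph{subset query} reveals whether a set of our choice intersects a hidden set. Estimating the size of the hidden set from such answers goes back to Stockmeyer~\cite{Sto85}; see also Ron and Tsur~\cite{RT16}. In a graph, the hidden set is the edge set, and it is natural to query the set of all pairs between two disjoint vertex sets. Beame et al.~\cite{BHRRS} proved that polylogarithmically many of these {\sc Bipartite Independent Set} (BIS) queries suffice to estimate the number of edges. Dell, Lapinskas and Meeks~\cite{DLM22} and, independently, Bhattacharya, Bishnu, Ghosh and Mishra~\cite{BBGM19} extended this to $d$-uniform hypergraphs. Both extensions first construct a coarse estimator and then refine it over logarithmically many rounds of subdivision and importance sampling. This suggests two questions.
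\begin{itemize}
\item \emph{{\bf Question 1}: Can $m(\cH)$ be estimated directly, without rounds of refinement?}
\item \emph{{\bf Question 2}: Can a direct estimator match the known query bounds?}
\end{itemize}
The answer to both is yes, and the direct estimator in fact needs fewer queries.

\subsection{Query model, problem description and our results}

\begin{defi}[GPIS oracle~\cite{BGKMS18}]
A GPIS query consists of pairwise disjoint nonempty sets $A_1,\ldots,A_d\subseteq U$. The answer is {\sc Yes} if some hyperedge of $\cH$ has a vertex in every $A_i$, and {\sc No} otherwise.
\end{defi}

\noindent\fbox{\begin{minipage}{0.96\textwidth}
{\sc Hyperedge-Estimation}\\
{\bf Input:} The vertex set $U$, GPIS access to a $d$-uniform hypergraph $\cH$ on $U$, and $\eps\in(0,1)$.\\
{\bf Output:} A number $\widehat m$ with $|\widehat m-m(\cH)|\le\eps\, m(\cH)$.
\end{minipage}}

\begin{theo}\label{theo:main}
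For all $\eps\in(0,1)$ and $\delta\in(0,1/2]$, there is a randomized algorithm that solves {\sc Hyperedge-Estimation} with probability at least $1-\delta$ and always makes
$$\Oh_d\left(\frac{\log^{2d}n}{\eps^2}\log\frac1\delta\right)$$
GPIS queries. In particular, for any constant $c\ge1$, success probability $1-n^{-c}$ is achieved with $\Oh_d(\eps^{-2}\log^{2d+1}n)$ queries.
\end{theo}

The main theorem of~\cite{BBGM19} is the last statement with the larger bound $\Oh_d(\eps^{-4}\log^{5d+5}n)$. The only outside results in our proof are the textbook inequalities listed in Appendix~\ref{app:prob}.

\subsection{Other related works}

\noindent Feige~\cite{Fei06} and Goldreich and Ron~\cite{GR08} studied edge estimation with local queries, where the cost is polynomial in $n$. For BIS queries, Addanki, McGregor and Musco~\cite{AMM22} gave a non-adaptive algorithm with $\eps^{-5}\log^5 n\cdot(\log\log n)^{\Oh(1)}$ queries and constant success probability. Our algorithm is adaptive, and makes $\Oh(\eps^{-2}\log^4 n)$ queries in that setting. Dell, Lapinskas and Meeks~\cite{DLM24} proved that $\Omega_d((\log n/\log\log n)^{d-3})$ GPIS queries are necessary even for $\eps=1/2$, so the exponent of $\log n$ must grow linearly with $d$. Chanda et al.~\cite{CDGM26} study related oracles and give a recent account of the known bounds.

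\subsection{Setup and notations}

\noindent We write $[d]=\{1,\ldots,d\}$, take logarithms to base $2$, and assume $n\ge2$. Constants in $\Oh_d(\cdot)$ may depend on $d$. A nonnegative integer random variable $G$ is \emph{geometric} if $\pr(G\ge s)=2^{-s}$ for all integers $s\ge0$. Let $L$ be the least positive integer with
\begin{equation}\label{eq:L}
2^{L-1}\ge16\,n^dL^{d-1}.
\end{equation}
Then $\lceil\log n\rceil\le L=\Oh_d(\log n)$.

\paragraph{Ordered hyperedges and the prefix tree.} An \emph{ordered hyperedge} is a $d$-tuple that lists the vertices of a hyperedge. There are $M=d!\,m(\cH)\le n^d$ of them. When $M\ge1$, their prefixes are the nodes of a tree. The root is the empty prefix. The depth $|x|$ of a node $x$ is its length, and its children are the nodes of the form $xv$ with $v\in U$. The leaves are the $M$ ordered hyperedges. A node is \emph{below} $x$ if it has $x$ as a prefix; this includes $x$ itself. We write $M(x)$ for the number of leaves below $x$.

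A \emph{split} of an integer $s\ge0$ is a tuple of nonnegative integers with sum $s$. The following is immediate.

\begin{fact}\label{fact:split}
Nonnegative integers $a_1,\ldots,a_k$ have sum at least $s$ if and only if some split $(s_1,\ldots,s_k)$ of $s$ satisfies $a_j\ge s_j$ for all $j$. There are at most $(s+1)^{k-1}$ splits of $s$ into $k$ parts.
\end{fact}

\subsection{Paper organization}

\noindent Section~\ref{sec:prelim} reduces Theorem~\ref{theo:main} to a statement about ordered hyperedges. Section~\ref{sec:overview} defines the estimator, states three lemmas about it, and compares it with earlier work. Sections~\ref{sec:rank}--\ref{sec:cost} prove the lemmas. Sections~\ref{sec:algo} and~\ref{sec:correct} give the algorithm and its analysis.

\section{Preliminaries: GPIS oracle and its ordered variant}\label{sec:prelim}

\noindent As in~\cite{BBGM19,BBGM22}, it is convenient to let the queried sets overlap.
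\begin{description}
\item[(Box query)] Given arbitrary $A_1,\ldots,A_d\subseteq U$, report whether $A_1\times\cdots\times A_d$ contains an ordered hyperedge.
\end{description}
The next observation is standard color-coding~\cite{AYZ95}. Its proof is in Appendix~\ref{app:box}.

\begin{obs}\label{obs:box}
A box query can be answered without error using $\Oh_d(\log n)$ GPIS queries.
\end{obs}

The rest of the paper is devoted to the following lemma.

\begin{lem}\label{lem:main}
For every $\eps\in(0,1)$, there is an algorithm that always makes $\Oh_d(\eps^{-2}\log^{2d-1}n)$ box queries and, with probability at least $3/4$, outputs $\widehat M$ with $|\widehat M-M|\le\eps M$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Run the algorithm of Lemma~\ref{lem:main} independently $k=\lceil8\ln(1/\delta)\rceil$ times, and output the median divided by $d!$. This is correct whenever more than half of the runs are correct. By Hoeffding's inequality, that fails with probability at most $e^{-k/8}\le\delta$. Observation~\ref{obs:box} gives the query bound.
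\end{proof}

\section{Technical Overview}\label{sec:overview}

\subsection{The context of our work}

\noindent Knuth~\cite{Knu75} estimated the size of a tree by following a random path and weighting each node by the inverse of the probability of reaching it. Purdom~\cite{Pur78} allowed the exploration to branch. Ideally, we would move from a node $x$ to each child $y$ with probability $M(y)/M(x)$. These ratios telescope, so every leaf would be reached with probability $1/M$.

We do not know $M(x)$. But the ratios still telescope if we replace $M(x)$ by any weight that equals $1$ on the leaves and does not increase from parent to child. An inaccurate weight affects the variance and the cost, and never the mean. We therefore choose a weight that box queries can compute exactly. Since the oracle answers existence questions, we define it by a maximum.

\subsection{Our work in a nutshell}\label{sec:nutshell}

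\noindent Assume $M\ge1$. Draw independent geometric \emph{levels} $\ell_i(v)$ for all $i\in[d]$ and $v\in U$, and write $\ell$ for the whole collection. The \emph{rank} of a node $x$ is
\begin{equation}\label{eq:rank}
r(x)=\max\Big\{\sum_{j=|x|+1}^{d}\ell_j(e_j)\;:\;(e_1,\ldots,e_d)\text{ is a leaf below }x\Big\}.
\end{equation}
It depends only on the levels $\ell_j$ with $j>|x|$. Leaves have rank $0$, and every other node satisfies
\begin{equation}\label{eq:rec}
r(x)=\max\big\{\ell_{|x|+1}(v)+r(xv)\;:\;xv\text{ is a child of }x\big\}.
\end{equation}
In particular, $r(y)\le r(x)$ for each child $y$ of $x$. Our substitute for $M(x)$ is $2^{r(x)}$. Let $R$ denote the rank of the root. The estimator is the following experiment.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
{\bf Trial.} Visit the root. On visiting a non-leaf $x$, draw fresh independent geometric variables $g(v)$, $v\in U$, and visit every child $xv$ with
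$$g(v)+r(xv)\ge r(x).$$
Return $Z=2^R\cdot(\text{number of visited leaves})$.
\end{minipage}}

\paragraph{Sampling.} A trial is unbiased for every choice of levels. Its second moment and its size are governed by two sums over all nodes of the tree:
$$W=\sum_x M(x)^2\,2^{-r(x)}\qquad\text{and}\qquad C=\sum_x2^{r(x)-R}.$$

\begin{lem}[Sampling]\label{lem:sample}
Let $N$ be the number of nodes that a trial visits. Then
$$\E[Z\mid\ell]=M,\qquad\E[Z^2\mid\ell]\le2^RW,\qquad\E[N\mid\ell]=C.$$
\end{lem}

\paragraph{Ranks.} The ranks need not be accurate at every node. It is enough to bound $R$, $W$ and $C$.

\begin{lem}[Ranks]\label{lem:rank}
Over the choice of the levels,
$$\text{\rm(i) }\ \pr\big(2^R\ge16ML^{d-1}\big)\le\tfrac1{16},\qquad\text{\rm(ii) }\ \E[W]\le2^{d+1}M,\qquad\text{\rm(iii) }\ \E[C]\le2^{d+1}.$$
\end{lem}

\paragraph{Query cost.} The algorithm never builds the tree. It pays only for the nodes it visits.

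\begin{lem}[Query cost]\label{lem:cost}
Given the levels, a trial can be carried out exactly with box queries. If $R\le L-2$ and the trial visits $N$ nodes, it uses at most $3L^dN$ of them.
\end{lem}

\paragraph{Putting things together.} For typical levels, a trial has variance $\Oh_d(M^2L^{d-1})$ and expected cost $\Oh_d(L^d)$. So we draw the levels once and average $\Oh_d(L^{d-1}/\eps^2)$ trials.

\subsection{Our work vis-a-vis earlier works}

\paragraph{Comparison with Bhattacharya et al.~\cite{BBGM19}.} Their algorithm maintains a weighted list of sub-hypergraphs using four subroutines: exact counting, sparsification, coarse estimation and importance sampling. Sparsification is analyzed by an inductive bounded-differences argument, and coarse estimation by nested bucketing of degrees. The errors are then tracked over $\Oh_d(\log n)$ rounds. We keep their ordered hyperedges and the use of halving to search. We need no list, sparsification lemma or bucketing, and there are no intermediate errors to track.

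\paragraph{Comparison with Dell et al.~\cite{DLM22} and later works.} Dell et al.\ use $\Oh_d(\eps^{-2}\log^{4d+7}n\log(1/\delta))$ queries. They also maintain a weighted list, repeatedly halving its vertex sets at random and pruning it with a coarse estimator. Bhattacharya et al.~\cite{BBGM22} put a better coarse estimator into this framework and obtained $\Oh_d(\eps^{-2}\log^{3d+5}n)$ queries with high probability. The algorithm of~\cite{DLM24} handles queries whose cost depends on their size. Censor-Hillel, Even and Vassilevska Williams~\cite{CEV25} use a recursion on heavy and light vertices that queries only small boxes, but it makes $(d\log n)^{\Oh(d^3)}/\eps^{2d}$ queries.

\paragraph{Sources of the ingredients.} For $d=1$, the quantity $2^R$ is a Flajolet--Martin type estimate~\cite{FM85,AMS99}. For general $d$, deciding whether $R\ge s$ amounts to trying all dyadic sampling rates with product $2^{-s}$. This is essentially the coarse test of~\cite{DLM22}, which is the closest precursor of our ranks; related tests appear in~\cite{BHRRS,BBGM19,CEV25}. Sampling vertices roughly in proportion to their degrees is used in~\cite{AMM22}. Claim~\ref{cl:step} below is a discrete counterpart of the property of minima of exponential variables used by Cohen~\cite{Coh97}. Lemma~\ref{lem:sample} is the usual moment calculation for percolation on a tree~\cite{Lyo90}. What we add is to rank all prefixes with one set of levels and to use rank differences as exact branching probabilities. This, with Lemma~\ref{lem:rank}, removes the refinement stage.

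\section{Ranks: Proof of Lemma~\ref{lem:rank}}\label{sec:rank}

\noindent We first compare the rank of a node with the ranks of its children.

\begin{cl}\label{cl:step}
Let $x$ be a node of depth $i<d$. Condition on all $\ell_j$ with $j\ge i+2$, which fixes the ranks of the children $y$ of $x$. Then
$$\E\big[2^{-r(x)}\big]\le\frac{2}{\sum_y2^{r(y)}}.$$
\end{cl}

\begin{proof}
Call $\ell_{i+1}(v)+r(xv)$ the \emph{score} of the child $xv$. By~\eqref{eq:rec}, $r(x)$ is the largest score. A child \emph{wins} if its score is strictly larger than that of every other child.

Fix a child $y=xv$ and take an independent geometric variable $G$. If $G+r(y)>r(x)$, then $y$ wins once $\ell_{i+1}(v)$ is replaced by $G$. This replacement does not change the distribution of the levels. Hence
$$\pr(y\text{ wins})\ge\pr\big(G\ge r(x)-r(y)+1\big)=\tfrac12\,2^{r(y)}\,\E\big[2^{-r(x)}\big],$$
where the equality uses $r(x)\ge r(y)$. At most one child wins, so summing over $y$ proves the claim.
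\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
(i) Let $s$ be the least integer with $2^s\ge16ML^{d-1}$. By~\eqref{eq:L}, $s+1\le L$. If $R\ge s$, then Fact~\ref{fact:split} gives a leaf $e$ and a split $(s_1,\ldots,s_d)$ of $s$ with $\ell_j(e_j)\ge s_j$ for all $j$. For a given leaf and split, this has probability $2^{-s}$. So $\pr(R\ge s)\le ML^{d-1}2^{-s}\le1/16$.

\medskip\noindent
(ii) and (iii). Fix a depth $k\in\{0,\ldots,d\}$ and condition on all $\ell_j$ with $j>k$. For a node $x$ with $|x|\le k$, let $S(x)$ be the sum of $2^{r(z)}$ over the nodes $z$ of depth $k$ below $x$. Under the conditioning, $S(x)$ is a positive constant. We show by induction on $k-|x|$ that
\begin{equation}\label{eq:inverse}
\E\big[2^{-r(x)}\big]\le\frac{2^{k-|x|}}{S(x)}.
\end{equation}
If $|x|=k$, this is an equality. Otherwise $S(x)=\sum_yS(y)$, where $y$ ranges over the children of $x$, and the Cauchy--Schwarz inequality gives
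$$S(x)^2\le\Big(\sum_y2^{r(y)}\Big)\Big(\sum_yS(y)^2\,2^{-r(y)}\Big).$$
The levels we have fixed are among those fixed in Claim~\ref{cl:step}, so we may average that claim over the remaining ones. Applying the claim, the last display and the induction hypothesis in turn,
$$\E\big[2^{-r(x)}\big]\le\E\bigg[\frac2{\sum_y2^{r(y)}}\bigg]\le\frac2{S(x)^2}\sum_yS(y)^2\,\E\big[2^{-r(y)}\big]\le\frac{2^{k-|x|}}{S(x)^2}\sum_yS(y).$$
This proves~\eqref{eq:inverse}.

For (ii), take $k=d$. Then nothing is conditioned on, and $S(x)=M(x)$. The numbers $M(x)$ sum to $M$ at each depth, so
$$\E[W]\le\sum_x2^{d-|x|}M(x)=M\sum_{i=0}^d2^{d-i}\le2^{d+1}M.$$
For (iii), take $x$ to be the root. Then~\eqref{eq:inverse} says that $\E\big[\sum_{|z|=k}2^{r(z)-R}\big]\le2^k$. This holds for all values of the fixed levels, and hence unconditionally. Summing over $k$ gives $\E[C]\le2^{d+1}$.
\end{proof}

\section{Proof of Lemma for Sampling}\label{sec:sample}

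\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Fix the levels, and imagine that every non-leaf draws its own variables $g$ in advance. Call the tree edge from $x$ to $y=xv$ \emph{open} if the variables drawn at $x$ satisfy $g(v)\ge r(x)-r(y)$. This has probability $2^{r(y)-r(x)}$, independently for different tree edges.

A node $x$ is visited exactly when its path from the root is open. The probabilities along this path multiply to $2^{r(x)-R}$, so $\E[N\mid\ell]=C$. Each leaf is visited with probability $2^{-R}$, so $\E[Z\mid\ell]=M$.

Let $e$ and $f$ be leaves, possibly equal, with longest common prefix $x$. Both are visited exactly when three edge-disjoint paths are open: from the root to $x$, from $x$ to $e$, and from $x$ to $f$. This has probability
$$2^{r(x)-R}\cdot2^{-r(x)}\cdot2^{-r(x)}=2^{-R-r(x)}.$$
At most $M(x)^2$ ordered pairs of leaves have longest common prefix $x$. Therefore
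\[\E[Z^2\mid\ell]\le2^{2R}\sum_xM(x)^2\,2^{-R-r(x)}=2^RW.\qedhere\]
\end{proof}

\section{Proof of Lemma for Query Cost}\label{sec:cost}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Let $x=(x_1,\ldots,x_{i-1})$ be a visited non-leaf. For a set $A\subseteq U$, a known function $h:U\to\{0,1,\ldots\}$ and an integer $s\ge0$, consider the question
\begin{center}
$\textsc{Test}(A,h,s)$:\quad is there a child $xv$ with $v\in A$ and $h(v)+r(xv)\ge s$?
\end{center}
By~\eqref{eq:rank} and Fact~\ref{fact:split}, the answer is {\sc Yes} if and only if, for some split $(s_i,\ldots,s_d)$ of $s$, the box
$$\{x_1\}\times\cdots\times\{x_{i-1}\}\times\{v\in A:h(v)\ge s_i\}\times\prod_{j=i+1}^d\{v\in U:\ell_j(v)\ge s_j\}$$
contains an ordered hyperedge. So a test takes at most $(s+1)^{d-1}$ box queries.

To compute $r(x)$, run $\textsc{Test}(U,\ell_i,s)$ for $s=1,2,\ldots$\,. By~\eqref{eq:rec}, the first {\sc No} comes at $s=r(x)+1$. At the root, this also gives $R$.

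To find the children to visit, draw $g$ and run $\textsc{Test}(A,g,r(x))$, starting with $A=U$. Whenever the answer is {\sc Yes} and $|A|>1$, divide $A$ as evenly as possible into two sets and recurse on both. The singletons with answer {\sc Yes} identify exactly the children to visit; let $k_x$ be their number. Every divided set contains one of these $k_x$ vertices, and a vertex lies in at most $\lceil\log n\rceil\le L$ divided sets. So the search takes at most $1+2Lk_x$ tests.

Now let $R\le L-2$. Then $x$ needs at most $r(x)+2+2Lk_x\le L+2Lk_x$ tests. Since $\sum_xk_x=N-1$, the trial needs at most $3LN$ tests. Each has $s\le R+1\le L-1$, and so takes at most $L^{d-1}$ box queries.
\end{proof}

\section{Algorithm}\label{sec:algo}

\noindent Set $T=\lceil2^{d+13}L^{d-1}/\eps^2\rceil$ and $Q=3\cdot2^{d+5}L^dT$.
\begin{itemize}
\item[(1)] Query the box $U\times\cdots\times U$. If the answer is {\sc No}, output $0$ and stop.
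\item[(2)] {\bf (Levels)} Draw independent geometric levels $\ell_i(v)$ for $i\in[d]$ and $v\in U$.
\item[(3)] {\bf (Trials)} With these levels, run $T$ independent trials and output the average $\widehat M$ of their values. If the trials ask for more than $Q$ box queries in total, stop and output $0$ instead.
\end{itemize}

\section{Proof of Correctness}\label{sec:correct}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The algorithm makes at most $1+Q=\Oh_d(\eps^{-2}\log^{2d-1}n)$ box queries, and it is correct if $M=0$. Let $M\ge1$, and consider the algorithm without the limit $Q$. Define three events.
\begin{description}
\item[$\cE_1$:] $2^R<16ML^{d-1}$.
\item[$\cE_2$:] $W\le2^{d+5}M$.
\item[$\cE_3$:] The $T$ trials make at most $2^{d+5}T$ node visits in total.
\end{description}
By Lemma~\ref{lem:sample}, the expected number of node visits is $T\,\E[C]$. So by Lemma~\ref{lem:rank} and Markov's inequality, each of the three events fails with probability at most $1/16$.

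The events $\cE_1$ and $\cE_2$ depend only on the levels. For any levels satisfying both, Lemma~\ref{lem:sample} gives $\E[\widehat M\mid\ell]=M$ and
$$\V[\widehat M\mid\ell]\le\frac{2^RW}{T}\le\frac{2^{d+9}L^{d-1}M^2}{T}\le\frac{\eps^2M^2}{16}.$$
For such levels, Chebyshev's inequality gives $\pr(|\widehat M-M|>\eps M\mid\ell)\le1/16$. Hence, with probability at least $1-4/16=3/4$, all three events hold and $|\widehat M-M|\le\eps M$.

In this case, $\cE_1$ and~\eqref{eq:L} give $R\le L-2$. By $\cE_3$ and Lemma~\ref{lem:cost}, the trials use at most $3L^d\cdot2^{d+5}T=Q$ box queries. So the limit is not exceeded, and the algorithm outputs $\widehat M$.
\end{proof}

\appendix

\section{Some probability results}\label{app:prob}

\noindent Besides the union bound and the Cauchy--Schwarz inequality, we use the following, for $t>0$.
\begin{itemize}
\item (Markov) If $X\ge0$, then $\pr(X\ge t)\le\E[X]/t$.
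\item (Chebyshev) If $X$ has finite variance $\V[X]$, then $\pr(|X-\E[X]|\ge t)\le\V[X]/t^2$.
\item (Hoeffding) If $X$ is a sum of $k$ independent $\{0,1\}$-valued variables, then $\pr(X\le\E[X]-t)\le e^{-2t^2/k}$.
\end{itemize}

\section{Simulating box queries by GPIS queries}\label{app:box}

\begin{proof}[Proof of Observation~\ref{obs:box}]
A coloring $\chi:U\to[d]$ \emph{fits} a tuple $(v_1,\ldots,v_d)$ of distinct vertices if $\chi(v_i)=i$ for all $i$. A uniformly random coloring fits a given tuple with probability $d^{-d}$. Take $t=\lceil d^{d+1}\ln n\rceil+1$ independent colorings. The expected number of tuples that none of them fits is at most $n^de^{-t/d^d}<1$. So there is a family of $t$ colorings in which every tuple is fitted by some member. Fix such a family. It does not depend on the hyperedges, so finding it takes no queries.

Given $A_1,\ldots,A_d$, make the GPIS query $(A_1\cap\chi^{-1}(1),\ldots,A_d\cap\chi^{-1}(d))$ for each $\chi$ in the family for which these $d$ disjoint sets are all nonempty. A {\sc Yes} answer shows that $A_1\times\cdots\times A_d$ contains an ordered hyperedge. Conversely, if the box contains an ordered hyperedge, then a coloring that fits it produces a {\sc Yes}.
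\end{proof}

\end{document}
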